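# Adjacency semigroups beyond reflexive graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *graph* is a set with a binary relation $\sim$. It is *undirected* if $\sim$ is symmetric; loops are allowed. The *adjacency semigroup* $A(G)$ is the set $(G\times G)\cup\{0\}$, with zero $0=0'$ and operations
$$(i,j)(k,l)=\begin{cases}(i,l)&\text{if } j\sim k,\\ 0&\text{otherwise,}\end{cases}\qquad (i,j)'=(j,i).$$
Let $\mathscr A$, $\mathscr A_{\rm ref}$ and $\mathscr A_{\rm symm}$ be the varieties generated by the adjacency semigroups of all graphs, of reflexive graphs and of undirected graphs. We abbreviate "universal Horn" to "uH".

### Known results

Jackson and Volkov [9, Theorems 2.1 and 2.2] proved the following.

* **(JV1)** A graph $G$ lies in the uH class generated by a nonempty class $K$ if and only if $A(G)$ lies in the variety generated by $A(K)$.
* **(JV2)** The subvariety lattice of $\mathscr A_{\rm ref}$ is isomorphic to the lattice of uH classes of reflexive graphs with one element added. The isomorphism preserves and reflects finite axiomatizability and finite generation.

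The reflexive undirected case goes back to Auinger [1]. Jackson and Volkov asked whether $\mathscr A$ is finitely based. To my knowledge this has remained open.

In the non-reflexive case, Lee [11] showed that the five-element involution semigroup $A_2$ generates a variety with nonfinitely based subvarieties. Gao, Lee, Luo and Zhang [6] showed that all involution semigroups of order four are finitely based. On the graph side, Caicedo [4] determined which finite *loopless* undirected graphs generate finitely axiomatizable uH classes. Ham and Jackson [8] treated loop-free hypergraphs.

### New results

We answer the question of Jackson and Volkov, extend their correspondence to non-reflexive graphs, and solve the finite basis problem for $A(G)$ for every finite undirected $G$.

Put $x\circ y=(y'x')'$. Let $P$ range over the six strings $*$ and $*\,p\,\star$, where $*,\star\in\{\cdot,\circ\}$ and $p$ is a variable. Let $Q$ and $R$ range likewise, each with its own variable. The string $P'$ is obtained by reversing $P$, priming its variable, and interchanging $\cdot$ and $\circ$.

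**Theorem 1.** *The variety $\mathscr A$ has the following finite basis:*
$$(xy)z\approx x(yz),\quad x''\approx x,\quad (xy)\circ z\approx x(y\circ z),\quad (x\circ y)z\approx x\circ(yz),\tag{0}$$
$$xPx\approx xPxPx,\tag{1}$$
$$xPxQx\approx xQxPx,\tag{2}$$
$$xPx'\approx xP'x',\tag{3}$$
$$xPx'QyRy'\approx xPx'QyRy'\,Q'\,xPx'QyRy'.\tag{4}$$
*Adding $x\circ y\approx xy$ gives a basis for $\mathscr A_{\rm symm}$.*

Call a graph *proper* if every vertex lies on an edge, possibly a loop. A *Horn class* is the class of all proper members of a uH class. Axiomatizability and generation of Horn classes are understood relative to proper graphs.

Let $\Omega$ be the two-vertex graph with all four edges, and let $B=A(\Omega)\setminus\{0\}$. Let $\mathbf L$ be the set of pairs $(K,\varepsilon)$, where $K$ is a Horn class and either

* $\varepsilon=0$ and $\Omega\notin K$, or
* $\varepsilon=1$ and $G\times\Omega\in K$ for all $G\in K$.

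Under the componentwise order, $\mathbf L$ is a complete lattice. Every Horn class occurs in it once or twice, and only loopless classes can occur twice. For a variety $V\subseteq\mathscr A$ put $\rho(V)=(K_V,\varepsilon_V)$, where $K_V$ consists of the proper $G$ with $A(G)\in V$, and $\varepsilon_V=1$ exactly when $B\in V$.

**Theorem 2.** *The map $\rho$ is a complete lattice homomorphism from the subvariety lattice of $\mathscr A$ onto $\mathbf L$. Its fibre over $\lambda=(K,\varepsilon)$ is an interval $[V_\lambda,V^\lambda]$, where $V_\lambda$ is generated by $A(K)$, together with $B$ if $\varepsilon=1$. Moreover:*

*(a) $K$ is finitely axiomatizable $\iff$ $V^\lambda$ is finitely based $\iff$ some variety in the fibre is finitely based.*

*(b) $K$ is finitely generated $\iff$ $V_\lambda$ is finitely generated $\iff$ some variety in the fibre is finitely generated.*

The pairs with $K$ reflexive form the lattice in (JV2), with added element $(\{\varnothing\},1)$. The isomorphism in (JV2) is $\lambda\mapsto V_\lambda$. In general the two ends of a fibre must be distinguished.

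**Theorem 3.** *There is a finitely axiomatizable uH class $K$ such that $A(K)$ generates a nonfinitely based variety. The same holds for the proper members of $K$, so $V^\lambda$ cannot be replaced by $V_\lambda$ in Theorem 2(a).*

For finite undirected graphs this failure does not occur. Call an undirected graph *mixed* if some looped vertex is adjacent to a loopless one. Call it *rectangular* if $a\sim b\sim c\sim d$ implies $a\sim d$. Equivalently, each component is an isolated vertex, a complete bipartite graph, or a complete graph with all loops.

**Theorem 4.** *For a finite undirected graph $G$ the following are equivalent.*

*(a) $A(G)$ is finitely based.*

*(b) The uH class generated by $G$ is finitely axiomatizable.*

*(c) $G$ has one of the following types.*

* **W:** *Every non-isolated vertex is looped.*
* **R:** *$G$ is rectangular and has an edge between loopless vertices.*
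* **M0:** *$G$ is mixed and has looped vertices $a\sim b\sim c$ with $a\not\sim c$.*
* **M1:** *$G$ is mixed, and its looped vertices are pairwise adjacent but do not all have the same neighbours.*
* **M2:** *$G$ is mixed, every looped vertex is adjacent to every vertex on a closed walk of length 3, and some vertex is at distance exactly 2 from a looped vertex.*
* **M3:** *$G$ is mixed, every looped vertex is adjacent to its whole component, and either at least two components contain loops or only one component contains edges.*

By Rees's theorem, every finite aperiodic 0-simple involution semigroup has the form $A(G)$: use the involution to index the $\mathscr L$-classes by the $\mathscr R$-classes. So Theorem 4 solves the finite basis problem for all these algebras. In particular, the involution semigroup $A_2$ (an edge with one loop) and the twisted five-element Brandt semigroup (an edge without loops) are finitely based.

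## 2. Words and graphs

For nonzero elements of $A(G)$, the product $(i,j)\circ(k,l)$ is $(i,l)$ if $k\sim j$ and is $0$ otherwise. The identities (0) are associativity together with the system $\Psi$ of [9]. They imply that $\circ$ is associative, that $(xy)'=y'\circ x'$, and that $(x\circ y)'=y'x'$.

Modulo (0), every term is therefore a bracket-free *word*
$$u=a_0*_1a_1*_2\cdots*_na_n,$$
whose *letters* $a_i$ are variables or primed variables. Its *mirror* $u'$ is formed in the same way as $P'$.

Regard a two-letter word $a*b$ as an *arc* from $a$ to $b$. Then $u$ is a walk; let $E(u)$ be its set of arcs. On the letters of $u$ and $u'$ we define two structures.

* The directed multigraph $D(u)$ has arc set $E(u)\cup E(u')$.
* The graph $H(u)$ has an edge $a'\sim b$ for each factor $a\cdot b$ of $u$, and an edge $b\sim a'$ for each factor $a\circ b$.

Edges of $H(u)$ correspond to mirror pairs of arcs of $D(u)$. Put $\iota(u)=a_0$ and $\tau(u)=a_n'$.

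The following facts are from [9, §3.1]. Assignments of nonzero values in $A(G)$ correspond to maps $f$ from the letters to $G$, via $a\mapsto(f(a),f(a'))$. The value of $u$ is $(f\iota(u),f\tau(u))$ if $f:H(u)\to G$ is a homomorphism, and is $0$ otherwise. Consequently, **$u\approx v$ holds in $\mathscr A$ if and only if $D(u)=D(v)$ and the words have the same first letter and the same last letter.** The same holds for $\mathscr A_{\rm symm}$ once $\circ$ is identified with $\cdot$.

A *bridge* is an arc between different strong components. All other arcs are *cyclic*. A walk enters and leaves each strong component at most once.

**Lemma 5.** *If $V$ is finitely based, then the uH class $\{G:A(G)\in V\}$ is finitely axiomatizable.*

*Proof.* This is a uH class by (JV1). Any $n$ elements of $A(G)$ involve at most $2n$ vertices. So if $V$ has a basis in $n$ variables, the class is defined by finitely many forbidden induced subgraphs. By compactness, finitely many uH sentences define it. ∎

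## 3. Proof of Theorem 1

The criterion in Section 2 shows that (0)–(4) hold in $\mathscr A$. In this section $\equiv$ denotes derivability from them. We use the following theorem; see [2] and [5, Chapter VIII].

**Simon's theorem.** *Suppose a congruence on the walks of a directed multigraph identifies $cc$ with $c$, and $cd$ with $dc$, for all closed walks $c,d$ at a common vertex. Then it identifies any two walks with the same start, end and set of arcs.*

By (1) and (2), words with the same first letter, last letter and set $E$ are thus equivalent.

We need two consequences of the basis. Each is obtained by applying (3), then (1), then (3):
$$xPxQx'\equiv xQ'x'P'x'\equiv xQ'x'P'x'P'x'\equiv xPxQx'P'x',\tag{5}$$
$$\begin{aligned}xPyQx'Ry'&\equiv xQ'y'P'x'Ry'\equiv xQ'y'P'x'Ry'P'x'Ry'\\&\equiv xPyQx'Ry'P'x'Ry'.\end{aligned}\tag{6}$$

Call $u$ *full* if it traverses every arc of every strong component of $D(u)$ that it visits.

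**Lemma 6.** *Every word $w$ is equivalent to a full word $u$ with $E(u)\supseteq E(w)$.*

*Proof.* Choose $u\equiv w$ with $E=E(u)\supseteq E(w)$ maximal. For letters of $u$, write $a\preceq b$ if $b$ is reachable from $a$ in $E$. This is a total preorder. Call $a$ *two-sided* if both $a$ and $a'$ occur in $u$.

*(i) If a closed walk $c$ in $E$ passes through a two-sided letter $a$, then $c'$ lies in $E$.*

By Simon's theorem we can insert $c$ at an occurrence of $a$. Then (5) or its mirror inserts $c'$ at an occurrence of $a'$. The claim follows by maximality.

*(ii) For two-sided $a,b$, if $a\preceq b$ then $b'\preceq a'$.*

Suppose instead that $a'\prec b'$. By (i), also $a\prec b$. The four letters $a,a',b,b'$ are then distinct; fix an occurrence of each. Let $x,x'$ be $a,a'$ in order of occurrence, and let $y,y'$ be $b,b'$ in order of occurrence.

Then $x$ comes first, $y'$ comes last, and $x'\prec y'$. So $u$ has a factor $xPx'QyRy'$ or $xPyQx'Ry'$. Identity (4) or (6) inserts a closed walk through $x'$ and $y'$. By maximality this walk lies in $E$, contradicting $x'\prec y'$.

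*(iii) Every closed walk in $D(u)$ through a letter of $u$ lies in $E$.*

Cut the walk at that letter, and wherever it passes between arcs in $E$ and arcs outside $E$. All cut points occur in $u$. A piece outside $E$, say from $a$ to $b$, has its mirror in $E$. Hence $a,b$ are two-sided and $b'\preceq a'$, so $a\preceq b$ by (ii).

It follows that all cut points are equivalent under $\preceq$. For the piece just considered we get $b\preceq a$, and hence $a'\preceq b'$. So its mirror extends to a closed walk in $E$, and (i) puts the piece itself in $E$.

Statement (iii) says that $u$ is full. ∎

Now let $u\approx v$ hold in $\mathscr A$, and put $D=D(u)=D(v)$. We may assume that both words are full. If they use the same bridges, then $E(u)=E(v)$ and Simon's theorem finishes the proof.

Otherwise, suppose they share exactly their first $k$ bridges, after which they are in the component $C$. Since their last letters agree, both leave $C$: say $u$ by $e$ and $v$ by $f\ne e$. Then $f\notin E(u)$, so $f'\in E(u)$. Similarly $e'\in E(v)$.

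Both $e'$ and $f'$ enter the mirror component $C'$, so $e'\notin E(u)$. In particular, $e'$ is not one of the $k$ shared bridges. In $v$ it is therefore $f$ or a later bridge.

Let $a\in C$ be the tail of $e$. Being full, $v$ visits $a$ before leaving $C$. So $v$ has a factor $aPa'$ that starts there and ends with $e'$. By (3) we may replace this factor by its mirror, which begins with $e$. The new word shares its first $k+1$ bridges with $u$.

Apply Lemma 6 to the new word. This does not change its bridges, since they already form a chain from the first component to the last. Repeating the argument proves $u\equiv v$.

The same proof, with one operation symbol, applies to $\mathscr A_{\rm symm}$. ∎

## 4. Proof of Theorem 2

We refine the translation of Horn sentences into identities from [9] so that it can be applied to every algebra in $\mathscr A$.

A *rule* is a sentence $F\Rightarrow\alpha$. Its premise lists the edges of a nonempty finite proper graph $F$. Its conclusion $\alpha$ is $j\sim k$, or $j=k$ for distinct $j,k$, or $\bot$, where $j,k\in F$.

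On proper graphs, each uH sentence is equivalent to finitely many rules. To see this, first eliminate the equalities in its premise. Then, for each variable $x$ lying on no edge of the premise, take the two sentences obtained by adding $x\sim y$ or $y\sim x$ with $y$ new.

Fix $F$ and a vertex $1\in F$. Take variables $x_{ij}$ for $i,j\in F$. Let $D_F$ consist of all arcs whose value is nonzero under $x_{ij}\mapsto(i,j)\in A(F)$. For each $j$ choose an in- or out-neighbour $j^*$. A letter with value $(i,j)$ reaches a letter with value $(k,l)$ through $x_{j^*k^*}$, so $D_F$ is strongly connected.

For $E\subseteq F\times F$ we can therefore choose a word $m_{ij}^E$ from $x_{ii}$ to $x_{jj}'$ whose digraph is $D_F$ together with the arcs $x_{kk}'\cdot x_{ll}$, for $(k,l)\in E$, and their mirrors. Write $m_{ij}=m_{ij}^{\varnothing}$. In $\mathscr A$, adding edges of $F$ to $E$ has no effect, and
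$$(m_{ij}^E)'=m_{ji}^E,\qquad m_{ij}^E\cdot m_{kl}^{E_1}=m_{il}^{E\cup E_1\cup\{(j,k)\}}.\tag{7}$$
For $\circ$, the added pair is $(k,j)$.

To a rule $\varphi$ we assign an identity $\hat\varphi$, as follows. Here $y$ is a new variable.

| Conclusion of $\varphi$ | Identity $\hat\varphi$ |
|---|---|
| $j\sim k$ | $m_{11}^{\{(j,k)\}}\approx m_{11}$ |
| $j=k$ | $m_{1j}\approx m_{1k}$ |
| $\bot$ | $m_{11}\,y\,m_{11}\approx m_{11}$ |

**Lemma 7.** *$A(G)\models\hat\varphi$ if and only if $G\models\varphi$. Also, $B\models\hat\varphi$ if and only if the conclusion of $\varphi$ is not an equality.*

*Proof.* If $m_{11}$ has value $0$ in $A(G)$, so do all $m_{ij}^E$. Otherwise, let $f(i)$ be the first coordinate of the value of $x_{ii}$. Then $f:F\to G$ is a homomorphism, and $m_{ij}$ has value $(f(i),f(j))$. Every homomorphism arises in this way, from $x_{ij}\mapsto(f(i),f(j))$. This proves the first claim; for $\bot$, use $y=0$.

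The second claim holds because $B$ satisfies an identity exactly when its sides have the same first letter and the same last letter. ∎

**Lemma 8.** *Suppose that $S\in\mathscr A$ violates $\hat\varphi$. Then one of the following holds.*

* *$A(G)\in\operatorname{var}S$ for some proper graph $G$ with $G\not\models\varphi$ and $|G|\le|S|$.*
* *The conclusion of $\varphi$ is an equality and $B\in\operatorname{var}S$.*

*Proof.* Let $s_{ij}^E$ be the value of $m_{ij}^E$ under a violating assignment. By (7), these elements form a subalgebra $T$. Right multiplication by $s_{j^*l}^{E_1}$, using the appropriate one of $\cdot$ and $\circ$, turns $s_{ij}^E$ into $s_{il}^{E\cup E_1}$. Call this operation and its left analogue *shifts*.

Let $E_0=\{e:s_{11}^{\{e\}}=s_{11}\}$. This set contains the edges of $F$. Shifts show that $s_{ij}^E=s_{ij}$ whenever $E\subseteq E_0$.

Conversely, suppose $s_{kl}=s_{ij}^E$. Shifting the left side to $s_{11}$ gives $s_{11}=s_{11}^{E_1}$ for some $E_1\supseteq E$. For $e\in E$, a further shift gives $s_{11}^{\{e\}}=s_{11}^{E_1}=s_{11}$. So $E\subseteq E_0$. Therefore
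$$I=\{s_{ij}^E:E\not\subseteq E_0\}$$
contains no $s_{kl}$. It is either empty or an ideal of $T$ closed under $'$.

Write $j\mathrel\theta k$ if $s_{1j}=s_{1k}$. Shifts, mirrors and the preceding paragraph show that $s_{ij}=s_{kl}$ exactly when $i\mathrel\theta k$ and $j\mathrel\theta l$. Also, $(j,k)\in E_0$ exactly when $s_{1j}s_{1k}'=s_{11}$, so $E_0$ is a union of products of $\theta$-classes.

Let $G=(F,E_0)/\theta$. This graph is proper, and the quotient map $F\to G$ violates $\varphi$. If $I\neq\varnothing$, then $T/I\cong A(G)$ and we are done.

If $I=\varnothing$, then $G$ has all possible edges and $T\cong A(G)\setminus\{0\}$. So the conclusion of $\varphi$ is not an adjacency. If it is an equality, then $|G|\ge2$ and $B$ embeds in $T$.

If the conclusion is $\bot$, put $e=s_{11}$. Then $e=e'=e^2$, and $f=eye\ne e$ for some $y\in S$. By (1) and (3), $f=f^2=f'$, and clearly $ef=fe=f$. So $\{e,f\}$ is the adjacency semigroup of a single looped vertex, and that graph violates $\varphi$. ∎

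*Proof of Theorem 2.* First, $\rho(V)\in\mathbf L$. Indeed, $K_V$ is a Horn class by (JV1), $B$ is a subalgebra of $A(\Omega)$, and $A(G\times\Omega)$ is the Rees quotient of $A(G)\times B$ by $\{0\}\times B$.

Let $\lambda=(K,\varepsilon)$, and axiomatize $K$ by a set $\Phi$ of rules, finite if possible. We adjust $\Phi$ as follows.

* If $\varepsilon=0$, add the rule that identifies the two vertices of $\Omega$. It holds in $K$ because $\Omega\notin K$.
* If $\varepsilon=1$, replace each equality conclusion by $\bot$. The new rules hold in $K$, because a homomorphism $F\to G$ lifts to a homomorphism $F\to G\times\Omega$ separating any two given vertices.

Let $V^\lambda$ be the subvariety of $\mathscr A$ defined by $\{\hat\varphi:\varphi\in\Phi\}$. For every $V\subseteq\mathscr A$,
$$V\subseteq V^\lambda\iff\rho(V)\le\lambda,\qquad V_\lambda\subseteq V\iff\lambda\le\rho(V).$$
The first equivalence follows from Lemmas 7 and 8, and the second from the definitions. Thus $\rho$ has both adjoints, so it preserves all joins and meets. Its fibre over $\lambda$ is $[V_\lambda,V^\lambda]$, which is nonempty by Lemma 7.

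(a) If $\Phi$ is finite, then $V^\lambda$ is finitely based by Theorem 1. If some variety in the fibre is finitely based, then $K$ is finitely axiomatizable by Lemma 5.

(b) If $K$ is finitely generated, so is $V_\lambda$, by (JV1). Conversely, let a finite algebra $S$ generate a variety in the fibre. It suffices to show that a rule $\varphi$ true in all members of $K$ of size at most $2|S|$ is true in $K$.

If $\varepsilon=1$ and the conclusion is an equality, replace it by $\bot$. As above, the stronger rule holds in the members of size at most $|S|$. In all cases Lemma 8 now gives $S\models\hat\varphi$, and Lemma 7 gives $K\models\varphi$. ∎

## 5. Proof of Theorem 3

Say that a vertex *has level* $t$ if it is the vertex $v_t$ of some walk $v_0\sim v_1\sim v_2\sim v_3$. Let $K$ be defined by the following three uH sentences. In each, the premise also says that $a$ has level 0, $b$ level 1, $c$ and $\tilde c$ level 2, and $d$ level 3, for those variables that occur.
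$$a\sim b\sim c\ \Rightarrow\ a\sim c,$$
$$a\sim c\sim d\ \ \&\ \ \tilde c\sim d\ \Rightarrow\ a\sim\tilde c,$$
$$a\sim c\sim d\ \ \&\ \ a\sim d\ \Rightarrow\ \bot.$$

Let $X_n$ consist of disjoint paths $a_i\sim b_i\sim c_i\sim d_i$ for $1\le i\le n$, together with the edges $c_{i+1}\sim d_i$ and $a_1\sim d_n$. It has no homomorphism to a member of $K$: the sentences give $a_1\sim c_1,\dots,a_1\sim c_n$ in turn, and then $\bot$.

The graph $X_n$ is bipartite, with parts $I=\{b_i,d_i\}_i$ and $J=\{a_i,c_i\}_i$. Hence
$$T_n=(I\times J)\cup(J\times I)\cup\{0\}$$
is a subalgebra of $A(X_n)$.

*The algebra $T_n$ is not in $\operatorname{var}A(K)$.* Give variables $x_{ij}$ the values $(i,j)\in I\times J$. As in Section 4, the nonzero arcs between these variables form a strongly connected digraph. Let $w$ be a walk through all of them.

For fixed $i_0\in I$ and $j_0\in J$, the map $i\mapsto x_{ij_0}$, $j\mapsto x_{i_0j}'$ is a homomorphism $X_n\to H(w)$. So $w$ is identically zero in $A(K)$, and $w\approx wy$ holds there. This identity fails in $T_n$ with $y=0$.

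*If $n>2k$, all $k$-generated subalgebras of $T_n$ are in $\operatorname{var}A(K)$.* Such a subalgebra involves no vertex of some path, say the $t$-th. Delete that path from $X_n$, $I$ and $J$. Add the edges $a_i\sim c_j$ whenever $i,j<t$ or $i,j>t$, and call the result $Y$.

In $Y$ the levels are exactly those indicated by the letters, and the three sentences hold. So $Y$ is a proper member of $K$. Since $Y$ has no edges inside $I$, the set $A(Y)\setminus(J\times J)$ is a subalgebra, with ideal $(I\times I)\cup\{0\}$. The Rees quotient contains our $k$-generated subalgebra.

So neither variety in Theorem 3 has a basis in finitely many variables. ∎

## 6. Theorem 4: necessity

From now on all graphs are undirected. The implication (a)⇒(b) follows from (JV1) and Lemma 5.

To prove (b)⇒(c), suppose $G$ has none of the listed types, and let $K$ be the uH class it generates. For each $n\ge3$ we find a graph $X\notin K$ all of whose *small* subgraphs, meaning induced subgraphs with fewer than $n$ vertices, lie in $K$. The use of large girth follows Caicedo [4].

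By [9, Lemma 1.2], a graph lies in $K$ exactly when it maps to $G$ and every non-edge and every pair of distinct vertices can be *separated*, that is, kept non-adjacent or distinct by a homomorphism to $G$.

We use the sparse incomparability lemma of Feder and Vardi; see [10, Theorem 1].

> For every finite relational structure $\mathbf P$ and all $m,n$, there is a finite structure $\mathbf Y$ of girth greater than $n$ such that $\mathbf Y\to\mathbf P$, and $\mathbf Y\to\mathbf C$ implies $\mathbf P\to\mathbf C$ whenever $|\mathbf C|\le m$.

In particular, there is a connected simple graph $\Gamma$ of girth greater than $n$ and chromatic number greater than $|G|$. Every homomorphism $\Gamma\to G$ hits a looped vertex.

**Case 1: $G$ is not mixed.** As $G$ is not of type W or R, it has an edge between loopless vertices, and a walk $a\sim b\sim c\sim d$ with $a\not\sim d$. Take $X=\Gamma$. Every homomorphism $X\to G$ lands in a reflexive component, so $X\notin K$.

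Small subgraphs are forests; fix a bipartition of one. The loopless edge separates non-edges within a part, and separates vertices in different parts. For a non-edge $y,z$ across the parts, map $y\mapsto a$ and $z\mapsto d$, and map the remaining vertices of their parts to $c$ and $b$ respectively. The same map without the exception at $z$ separates $y$ from the rest of its part, because $a\neq c$.

From now on $G$ is mixed. We can map any independent set of loopless vertices to the loopless end of a mixed edge, and everything else to the looped end. This gives the following.

> **(†)** Non-edges with both ends loopless can always be separated. So can pairs of distinct vertices that are not both looped.

Since $G$ is not of type M0, adjacency is an equivalence relation on its looped vertices.

**Case 2: there are looped $a\sim b$ and a vertex $c\sim b$ with $c\not\sim a$.** As $G$ is not of type M1, it has two non-adjacent looped vertices.

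Let $X$ have layers $\{p\},Q_1,\dots,Q_n,\{q\}$. Here $p,q$ are looped, each $Q_i$ is a loopless clique of size $|G|+1$, and consecutive layers are completely joined. A homomorphism to $G$ sends some vertex of each layer to a looped vertex. It therefore makes $p$ and $q$ adjacent, so $X\notin K$.

In a small subgraph containing both, $p$ and $q$ lie in different components and can be sent to non-adjacent looped vertices. For a non-edge with exactly one looped end, send that end to $a$, the other end to $c$, and the rest to $b$.

In the remaining cases, adjacent looped vertices of $G$ have the same neighbours.

**Case 3: there is a path $a\sim b\sim c$ with $a$ looped and $a\not\sim c$.** As $G$ is not of type M2, some vertex $c_0$ on a closed 3-walk is not adjacent to some looped vertex $a_0$.

Apply the sparse incomparability lemma, with $m=|G|$, to the reflexive path on $0,\dots,n$ with unary relations $\{0\}$ and $\{n\}$. After symmetrizing, we get a simple graph $Y$ of girth greater than $n$, with subsets $Y_0,Y_1$ at distance at least $n$. For each homomorphism $f:Y\to G$, taking $\mathbf C=(G,f(Y_0),f(Y_1))$ gives a walk of looped vertices from $f(Y_0)$ to $f(Y_1)$.

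Form $X$ by adding a looped vertex $p$ joined to $Y_0$ and a loopless vertex $q$ joined to $Y_1$. Every homomorphism to $G$ makes $p$ and $q$ adjacent, so $X\notin K$.

By (†), in a small subgraph we need only separate non-edges $p,y$. If $y$ lies in no triangle, send it to $c$, its neighbours to $b$, and the rest to $a$. Otherwise the triangle contains $q$. The component of $y$ then omits $p$ and consists of a forest and the vertex $q$, so it is 3-colourable. Map it to the closed 3-walk with $y\mapsto c_0$, and map the other components to $a_0$.

**Case 4: every looped vertex is adjacent to its whole component.** As $G$ is not of type M3, exactly one component has loops and another component has an edge. Let $X$ be the disjoint union of $\Gamma$ and a looped vertex $p$. Every homomorphism to $G$ makes $p$ adjacent to all of $\Gamma$, so $X\notin K$. In a small subgraph, the part inside $\Gamma$ is a forest. Mapping it to the edge in the other component separates it from $p$. ∎

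## 7. Theorem 4: sufficiency

Let $G$ have one of the listed types. If $G$ has no edges, then $A(G)\models xy\approx zt$ and the result is trivial. So assume that $G$ has an edge.

We identify $\circ$ with $\cdot$. Thus $a\to b$ is an arc of $D(u)$ exactly when $a'\sim b$ in $H(u)$. Write $a\le b$ for reachability in $D(u)$.

A set of edges *forces* an adjacency or equality of letters if every map to $G$ preserving those edges satisfies it. The word $u$ *locally forces* it if some set of at most 50 edges of $H(u)$ forces it. Let $\bar H(u)$ be the graph of all edges forced by $H(u)$, and let $\bar D(u)$ be the corresponding digraph.

### 7.1 Insertions

**Lemma 9.** *There is an absolute constant $N$ with the following property. Let $v$ be obtained from $u$ by inserting at most four factors of $u$ or $u'$. Suppose that each word locally forces every edge of the other, and that $u$ locally forces $\iota(u)=\iota(v)$ and $\tau(u)=\tau(v)$. Then $u\approx v$ is a substitution instance of an identity of $A(G)$ in at most $N$ variables.*

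*Proof.* Mark the end positions of $u$, the end positions of the copied factors, and the positions next to the insertion points. The insertions break at most four adjacencies of $u$ and create at most eight new adjacencies, which we call seams.

For each of the corresponding edges, and for the two equalities, choose a forcing set of at most 50 edges in the appropriate word. Each chosen edge either is a seam or comes from two consecutive positions of $u$, possibly through a copy. In the latter case mark those positions too.

The number of marks is bounded by an absolute constant. Replace each maximal unmarked factor of $u$ by its own new variable, and perform the same insertions. The two resulting words have the same variables and force each other's edges. Their corresponding ends are forced equal. So they form an identity of $A(G)$. ∎

Take $N\ge70$, and let $\equiv$ now denote derivability from the identities of $A(G)$ in at most $N$ variables. These include the basis of $\mathscr A_{\rm symm}$. By Birkhoff's theorem [3, §V.4], the identities of a finite algebra in a bounded number of variables follow from finitely many of them. So it suffices to prove $u\equiv v$ for every identity $u\approx v$ of $A(G)$.

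By Theorem 1, we may insert any closed walk of $D(u)$ at a letter of $u$. This changes neither $H(u)$, nor the ends, nor the bridges used. We can therefore *prepare* $u$ so that it is full and so that, whenever $a\le b$ both occur in $u$, some factor of $u$ runs from $a$ to $b$.

In a prepared word, any $a\le b$ are joined by a walk that is a product of at most two factors of $u$ or $u'$. Indeed, if $a$ and $b$ do not occur in the same one of $u,u'$, then a path between them passes through a letter occurring in both.

### 7.2 Saturation

Among the words equivalent to a given word and having the same variables, choose $u$ with the most edges. It has the following property.

> **(∗)** If a closed walk has at most two steps outside $D(u)$, and $u$ locally forces them, then the walk lies in $D(u)$.

To see this, prepare $u$. There is then a closed walk $wb$ with the same exceptional steps, where $w$ begins with $b$ and is a product of at most four factors of $u$ or $u'$. Insert $w$ before an occurrence of $b$ in $u$, or do so in $u'$ and take mirrors. No edge is lost, so Lemma 9 and maximality give (∗).

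**Lemma 10.** *Let $u$ satisfy (∗). If $H(u)$ maps to $G$, then $u$ locally forces everything that $H(u)$ forces. Otherwise $u\equiv yy'$ for any variable $y$.*

*Proof.* **Rectangular $G$.** We first show that the components of $H(u)$ have diameter at most 8. Suppose $v_0,\dots,v_9$ is a geodesic. Two of the three arcs $v_i'\to v_{i+1}$, for $i\in\{0,4,8\}$, lie on the same one of $u,u'$. If the arc with index $i$ precedes the arc with index $j$, then $v_{i+1}\le v_j'$.

The vertices $v_j$ and $v_{i+1}$ are at odd distance between 3 and 9. By rectangularity the arc $v_j'\to v_{i+1}$ is locally forced, so by (∗) it is present. This contradicts the choice of a geodesic.

Hence every vertex of a non-bipartite component lies on an odd closed walk of length at most 17.

If $H(u)$ does not map to $G$, then $G$ is loopless and $H(u)$ contains such a walk. Mark occurrences of its edges and replace the unmarked factors as in Lemma 9. This shows that $u$ is an instance of an identically zero word in at most 69 variables. As $yy'$ is also identically zero, $u\equiv yy'$.

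Otherwise, given letters $a,b$, choose each of the following that exists: an edge at each of them, a shortest odd closed walk through each, and a geodesic between them. This uses at most 44 edges. The nontrivial components of $G$ are complete bipartite or complete with loops. So any map preserving the chosen edges agrees at $a$ and $b$ with a homomorphism $H(u)\to G$.

**Non-rectangular $G$ of type W.** Here $G$ contains an induced reflexive path on three vertices. It separates all pairs of distinct vertices, and all non-edges between distinct vertices. Only loops can be newly forced, and each needs at most one edge.

**Mixed $G$.** By (†), a newly forced edge has the form $p\sim y$ with $p$ looped in $H(u)$. The table says exactly when such a non-edge of $H(u)$ is forced.

| Type | Condition in $H(u)$ |
|---|---|
| M0 | never |
| M1 | $y$ is looped |
| M2 | $y$ lies on a closed 3-walk |
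| M3, at least two components with loops | $y$ is in the component of $p$ |
| M3, one component with edges | $y$ is non-isolated, or $G$ is connected |

The conditions are sufficient by the definitions of the types. When they fail, the non-edge can be separated. For M0 and M1 use the three-vertex map of Case 2, and for M2 use that of Case 3. For M3, map the component of $y$ to a looped vertex in another component, or to an isolated vertex.

By (†), only looped vertices can be forced equal. If $G$ has two distinct adjacent looped vertices, no nontrivial equality is forced. Otherwise, looped vertices are forced equal exactly when they are forced adjacent.

It remains to bound the distance from $p$ in the fourth row. Suppose $p,x,y,z$ is a geodesic. Both $p\sim y$ and $p\sim z$ are locally forced. The arc $y'\to z$ lies on $u$ or $u'$, and both words contain $p'\to p$. So $z\le p'$ or $p\le y'$. By (∗), the arc $p'\to z$ or the arc $y'\to p$ is present, a contradiction. ∎

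Lemma 10 settles the identities whose sides are identically zero. From now on, the graphs of all words considered map to $G$.

Call $u$ *saturated* if every closed walk of $\bar D(u)$ lies in $D(u)$. Saturation implies (∗), and the converse also holds. Otherwise, take a closed walk of $\bar D(u)$ with the least positive number of steps outside $D(u)$. By (∗) and Lemma 10, there are at least three such steps. Two of their heads, $b$ and $c$, occur in the same one of $u,u'$, so we may assume $b\le c$. Shortcutting from $b$ to $c$ inside $D(u)$ removes the step into $c$ and keeps the step into $b$. This contradicts minimality.

We may thus assume that $u\approx v$ is an identity of $A(G)$ with both sides saturated. The words have the same variables, and their graphs have the same homomorphisms to $G$. So they share $\bar H$ and $\bar D$, and their corresponding ends are forced equal. The digraphs $D(u)$, $D(v)$ and $\bar D$ have the same strong components and the same cyclic arcs.

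**Lemma 11.** *Suppose that $u=szt$ and $v=sz_1t$, where $s,t$ may be empty and $z,z_1$ are the nonempty parts of $u,v$ lying in one strong component $Z$. Then $u\equiv v$.*

*Proof.* Prepare $u$ within $Z$. Choose possibly empty factors $f,g$ of $z$ so that $fzg$ is a walk in $Z$ with the same ends as $z_1$. Theorem 1 gives $v\equiv sfzgt$, and Lemmas 9 and 10 give $u\equiv sfzgt$. ∎

### 7.3 Type W

If $G$ is reflexive, all arcs $a\to a'$ are forced. Then $\bar D$ is strongly connected, and Lemma 11 applies.

Otherwise $G$ has an isolated vertex and a looped vertex. An isolated vertex of $H(u)$ or $H(v)$ can be mapped to the former and everything else to the latter. So these two graphs have the same isolated vertices, and if $\iota$ or $\tau$ of one word is isolated, it is the same for the other word. If $u$ is a letter, it follows that $v=u$.

For longer words, let $Z$ be the set of letters $a$ such that neither $a$ nor $a'$ is isolated. All interior letters belong to $Z$. Hence $u=szt$ and $v=sz_1t$, where $s,t$ are empty or single letters outside $Z$, and $z,z_1$ use only letters of $Z$. If $Z$ is empty, then $u=v$. Otherwise the forced arcs $a\to a'$, for $a\in Z$, make $Z$ a strong component, and Lemma 11 applies.

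### 7.4 Mixed types

By (†), $H(u)$ and $H(v)$ have the same loops and the same edges between loopless vertices. The vertices $\iota(u),\iota(v)$ are equal or both looped, and likewise for $\tau$. If there are no loops, Theorem 1 applies.

If $p\ne q$ are looped, then $u$ traverses both $p'\to p$ and $q'\to q$. Say $p\le q'$. Taking mirrors gives $q\le p'$, so both arcs lie in one strong component.

Consequently, if some arc $p'\to p$ is a bridge, then $p$ is the only looped vertex. All of $u,u',v,v'$ enter the strong component of $p$ by this bridge. Every other edge at $p$ is thus cyclic, and so is common to both words. Again Theorem 1 applies.

In the remaining case, all looped vertices lie in one strong component $Z=Z'$. Write $u=szt$ and $v=s_1z_1t_1$, where $z,z_1$ are the parts in $Z$. Then $s$ is empty exactly when $s_1$ is, and likewise for $t,t_1$.

Let $\partial u$ be the set of vertices outside $Z$ that have a neighbour in $Z$ in $H(u)$. Thus $\partial u=\{\tau(s),\iota(t)\}$, with undefined entries omitted. We claim that $\partial u=\partial v$.

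Call a letter outside $Z$ *early* if it reaches $Z$ in $\bar D$, and *late* if it is reachable from $Z$. Since $u$ and $u'$ pass through $Z$, each such letter has exactly one of these properties. Priming interchanges them. An edge of $H(u)$ outside $Z$ joins an early vertex to a late one. An edge of $\bar H$ leaving $Z$ ends at a late vertex.

Suppose $y\in\partial v\setminus\partial u$. Then $y$ is late and loopless, and all its neighbours in $H(u)$ are early. Some edge $p\sim y$, with $p$ looped, is newly forced by $H(u)$. We consult the table.

* In types M0 and M1 this is impossible.
* In type M2, $y$ would lie on a closed 3-walk. But early vertices are pairwise non-adjacent and loopless.
* In type M3, every neighbour of $y$ would be forced adjacent to $p$, which is impossible for an early vertex. So $y$ is isolated and $G$ is connected. But then $p\sim y'$ is forced, although $y'$ is early.

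By symmetry, the claim follows.

Hence $H(sz_2t)=H(v)$ for some $z_2\in\{z_1,z_1'\}$, where the mirror is needed only if both $s$ and $t$ are nonempty. The ends of $sz_2t$ and $v$ also agree. Theorem 1 gives $v\equiv sz_2t$, and Lemma 11 gives $sz_2t\equiv u$.

### 7.5 Type R

A bipartite component of $H(u)$, possibly an isolated vertex, can be mapped to a loopless edge of $G$ in both ways. So it stays bipartite in $\bar H$, and no edge or equality is forced between it and another component.

The graph $\bar H$ is rectangular. Each of its components with edges is therefore one of the following:

* a complete bipartite graph on one component of $H(u)$;
* a complete looped graph on a union of non-bipartite components of $H(u)$.

A *side* is a colour class of a component of the first kind, or a whole component of the second kind. Let $U^*$ be the side adjacent to $U$. The arcs of $\bar D$ into $U$ are all $a\to b$ with $a'\in U^*$ and $b\in U$. Call a letter *cyclic* if it lies on a nonempty closed walk, and call a side *recurrent* if it contains a cyclic letter.

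**Non-recurrent sides.** If $U$ is not recurrent, no walk visits $U$ and later uses an arc into $U$. So each of $u,u'$ has at most one arc into $U$. Thus $H(u)$ has at most two edges between $U$ and $U^*$, and at most one if $U=U^*$.

A connected bipartite graph with at most two edges is complete bipartite, and a single non-bipartite edge is a loop. So $H(u)$ agrees with $\bar H$ on this component. The same holds for $H(v)$.

**Recurrent sides.** Let $b\in U$ be cyclic, and let $a\to b$ be a cyclic arc. Then $a'\in U^*$ is cyclic, so $U^*$ is recurrent. If $c\in U^*$ is any cyclic letter, choose a cyclic arc $c'\to d$. Then
$$b\le a\to d\le c'\to b$$
is a closed walk in $\bar D$. So every edge of $\bar H$ between cyclic letters is cyclic.

For each recurrent $U$, fix a cyclic letter $c_U\in U$. By the preceding paragraph, we can fix a walk $w_U$ from $c_U$ to $c_{U^*}'$ within one strong component.

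**Matching the ends.** Suppose $\iota(u)\ne\iota(v)$. These vertices are forced equal, so they lie in one side $U$. This side is recurrent. Otherwise $u$ would have no arc into $U$ and $u'$ at most one, whereas both vertices are non-isolated in $H(u)$.

Every permutation of $U$ is an automorphism of $\bar H$, so all vertices of $U$ are forced equal. We prefix both words by $w_U$. We treat the last letters in the mirror fashion.

**Replacing bridges.** In each of the two words, replace every bridge $ab$ with $b$ in a recurrent side $U$ by $aw_Ub$, once for each such bridge. The new edges lie in $\bar H$. The old edge is forced by
$$a'\sim c_U\sim c_{U^*}\sim b,$$
whose middle edge is cyclic and hence present.

Each insertion in these last two steps preserves the term function and saturation. By Theorem 1, we can first arrange that $w_U$ or its mirror is a factor of the word. So each insertion is derivable by Lemmas 9 and 10.

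The two resulting words have the same first letter and the same last letter. On components with non-recurrent sides, both graphs agree with $\bar H$. On the other components, both contain all cyclic edges, and every remaining edge has the form $y\sim c_{U^*}$ with $y\in U$ non-cyclic. Every such edge occurs, because $y$ is non-isolated and lies on no cyclic edge.

The graphs are therefore equal, and Theorem 1 gives $u\equiv v$. This completes the proof of Theorem 4. ∎

## References

1. K. Auinger, Strict regular ∗-semigroups, in *Semigroups with Applications*, World Scientific, 1992.
2. J. A. Brzozowski and I. Simon, Characterizations of locally testable events, *Discrete Math.* 4 (1973), 243–271.
3. S. Burris and H. P. Sankappanavar, *A Course in Universal Algebra*, Springer, 1981.
4. X. Caicedo, Finitely axiomatizable quasivarieties of graphs, *Algebra Universalis* 34 (1995), 314–321.
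5. S. Eilenberg, *Automata, Languages, and Machines*, Vol. B, Academic Press, 1976.
6. M. Gao, E. W. H. Lee, Y. F. Luo and W. T. Zhang, Finite basis problem for involution semigroups of order four, *Pacific J. Math.* 342 (2026), 163–206.
7. P. Gastin, A. Manuel and R. Govind, Logics for reversible regular languages and semigroups with involution, arXiv:1907.01214.
8. L. Ham and M. Jackson, Axiomatisability and hardness for universal Horn classes of hypergraphs, arXiv:1704.02099.
9. M. Jackson and M. V. Volkov, The algebra of adjacency patterns: Rees matrix semigroups with reversion, in *Fields of Logic and Computation*, LNCS 6300, Springer, 2010, 414–443. Numbering follows arXiv:0907.2634.
10. G. Kun, Constraints, MMSNP and expander relational structures, arXiv:0706.1701.
11. E. W. H. Lee, Non-Specht variety generated by an involution semigroup of order five, *Trans. Moscow Math. Soc.* 81 (2020), 87–95.

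*Sources of the identities.* Identities (1) and (2) are modelled on Trahtman's basis for the plain semigroup $A_2$, whose work is discussed in [9, §3.1]. A version of (3) for idempotent $x$ appears in [7].
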